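\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Solve}{\textsc{Solve}}

\title{Deterministic Gomory-Hu Trees\\ in Time Almost Linear in the Compressed Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud et al.\ (2025) construct a Gomory-Hu tree of an $m$-edge weighted graph in deterministic time $m^{1+o(1)}$. We show that $m$ can be replaced by the size of a compressed description of the graph. If the weight matrix is given as a product of two nonnegative matrices with $N$ nonzero entries, for instance as a sum of weighted cliques and bicliques, then an exact Gomory-Hu tree can be computed in deterministic time $N^{1+o(1)}$. An edge list is such a description with $N=2m$, and $N$ can be as small as $O(\sqrt m)$. We obtain time $n^{1+o(1)}$ for interval, permutation, circle and box intersection graphs, and $n^{4/3+o(1)}$ for unit-disk graphs, given their geometric models. The theorem does not extend to products of three matrices unless triangles can be detected in almost-linear time.

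The proof has two components:
\begin{itemize}
\item an exact $N^{1+o(1)}$-time algorithm for a single $(s,t)$-mincut in a compressed graph, which simulates each biclique by a sparse network with quadratic side constraints, and
\item a deterministic reduction from Gomory-Hu trees to mincuts that never decompresses the graph.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A Gomory-Hu tree of an undirected weighted graph $G$ is a weighted tree on the vertices of $G$ in which, for every pair $s,t$, a lightest edge on the $st$-path gives the value $\lambda_G(s,t)$ and the two sides of a minimum $(s,t)$-cut. Gomory and Hu~\cite{GH61} built it with $n-1$ maxflow computations. Six decades later the running time dropped to $m^{1+o(1)}$, first with randomization~\cite{ALPS23} and then deterministically~\cite{AKL25}. Very recently, Probst Gutenberg and Yuan~\cite{PY26} gave a deterministic reduction to maxflow with polylogarithmic overhead. Together with the maxflow algorithm of Wice~\cite{Wic26}, it yields randomized time $\tilde O(m)$.

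These bounds are nearly optimal when the input is a list of edges. Dense graphs, however, often come with much shorter descriptions. A set of $n$ intervals defines up to $\binom n2$ edges, and so does a table of $n$ memberships when two people are joined for every group they share. On such inputs, the algorithms above take time quadratic in the input size.

We work with a description that covers these examples. A \emph{factored graph} on a vertex set $V$ is given by two nonnegative integer matrices $P,Q$ of the same shape, with rows indexed by $V$. Its edge weights are
\[
w(u,v)=(PQ^\top+QP^\top)_{uv}\qquad(u\ne v),
\]
and its \emph{size} $N$ is the number of nonzero entries of $P$ and $Q$. Each pair of corresponding columns contributes a biclique with product weights. The two sides of a biclique may overlap, so cliques are included.

\paragraph{Our Contribution.} We compute exact Gomory-Hu trees without generating the edges.

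\begin{theorem}\label{thm:main}
Given an $n$-vertex factored graph $G$ of size $N$ with polynomially bounded entries, a deterministic algorithm computes a Gomory-Hu tree of $G$ in time $(n+N)^{1+o(1)}$.
\end{theorem}

Taking one column per edge gives $N=2m$ and recovers the main theorem of~\cite{AKL25}. Whenever $N\le m^{1-\Omega(1)}$, the new bound is polynomially smaller than all of the bounds above, including the randomized one. The same bound follows for the $k$-edge-connected components, for every $k$. Standard decompositions give the following consequences.

\begin{corollary}\label{cor:classes}
A Gomory-Hu tree can be computed deterministically in time
\begin{enumerate}
\item $n^{1+o(1)}$ for interval graphs, permutation graphs, circle graphs and intersection graphs of axis-parallel boxes in any fixed dimension, given the geometric model;
\item $n^{4/3+o(1)}$ for unit-disk graphs, given the disks;
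\item $(n+z)^{1+o(1)}$ for the complement of a given $z$-edge graph, and for the graph that weights each pair by its number of common neighbors in a given $z$-edge graph.
\end{enumerate}
\end{corollary}

To our knowledge, the bound of Theorem~\ref{thm:main} is new even for one pair of vertices. We prove that case for \emph{factored digraphs}, in which the arc $(u,v)$ has capacity $(PQ^\top)_{uv}$.

\begin{theorem}\label{thm:mincut}
Given an $n$-vertex factored digraph of size $N$ with polynomially bounded entries, and vertices $s,t$, a deterministic algorithm computes the $(s,t)$-mincut with minimal source side in time $(n+N)^{1+o(1)}$.
\end{theorem}

One may ask for products of more matrices. Under the conjecture that triangle detection has no almost-linear time algorithm~\cite{AV14}, two factors are the limit.

\begin{proposition}\label{prop:three}
If Theorem~\ref{thm:main} holds with $PQ^\top$ replaced by a product of three nonnegative integer matrices having $N$ nonzero entries in total, then the triangles through every vertex of an $m$-edge graph can be counted in total time $m^{1+o(1)}$.
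\end{proposition}

We do not improve on~\cite{AKL25} for an edge list with no further structure, and our algorithm must be given the factorization. Deterministic time $\tilde O(m)$ on all graphs remains open, as it does for a single mincut.

\paragraph{Technical Contribution.} The main work is in Theorem~\ref{thm:mincut}, which rests on two ideas.
\begin{enumerate}
\item No sparse flow network approximates a directed biclique. We show that a sparse network does so, up to a factor $O(\log^2n)$, once we allow convex constraints of the form $f_e^2\le\theta f_{e'}$ between two arcs. We then show that flow problems with such constraints can be approximated in almost-linear time by min-ratio cycle steps.
\item To pass from approximate to exact flows, we store only the row and column sums of the flow in each biclique. Before every augmentation we choose a fresh flow with these sums whose residual graph is again compressed.
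\end{enumerate}
The reduction from Gomory-Hu trees follows the architecture of~\cite{AKL22,AKL25,PY26}. We give a complete version of it that preserves compression.

\subsection{Related Work}

\paragraph{Flows in compressed graphs.} Feder and Motwani~\cite{FM95} used biclique partitions to speed up matching and connectivity algorithms. Cabello, Cheng, Cheong and Knauer~\cite{CCCK24} combined biclique covers with almost-linear time maxflow to solve geometric matching problems. In matching, capacities lie on the vertices, so a biclique can be replaced exactly by a star. This replacement is invalid when every edge of the biclique has its own capacity.

\paragraph{Decomposable submodular functions.} The cut function of a clique is a concave function of cardinality. Veldt, Benson and Kleinberg~\cite{VBK21} minimize sums of such functions approximately with sparse gadgets. Axiotis et al.~\cite{AKM21} minimize sums of submodular functions exactly by repeatedly approximating the residual functions with graphs, whose size is quadratic in the support of each summand. Our outer loop is in the spirit of theirs.

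\paragraph{Previous Gomory-Hu tree algorithms.} Guide trees were introduced in~\cite{AKL22}, and Zhang~\cite{Zha21} gave a faster recursion for using them. We use the deterministic construction of~\cite{AKL25}. Our recursion runs on orderings rather than trees, and it counts the vertices of minimal mincuts by perturbing weights. Both devices appear in~\cite{PY26}. Table~\ref{tab:cmp} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Reference} & \textbf{Det./Rand.} & \textbf{Time} & \textbf{Dense interval graphs}\\\hline
\cite{ALPS23} & Rand. & $m^{1+o(1)}$ & $n^{2+o(1)}$\\
\cite{AKL25} & Det. & $m^{1+o(1)}$ & $n^{2+o(1)}$\\
\cite{PY26} with \cite{Wic26} & Rand. & $\tilde O(m)$ & $\tilde O(n^2)$\\
\textbf{This work} & Det. & $N^{1+o(1)}$ & $n^{1+o(1)}$\\\hline
\end{tabular}
\caption{Exact Gomory-Hu tree algorithms for connected weighted graphs. Here $N$ is the size of any given factorization; the edge list has $N=2m$.}\label{tab:cmp}
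\end{table}

\section{Overview}

We describe the algorithm from the top down. The proofs appear in the reverse order.

\subsection{Gomory-Hu Trees via Mincuts (see Sections~\ref{sec:ssmc} and~\ref{sec:gh})}

Replacing each undirected biclique by a star changes cut values by a factor of at most two and produces an explicit graph with at most $N$ edges. This is accurate enough to compute guide trees. From them we get a few orderings of the terminals such that every near-minimum cut consists of $O(1)$ intervals in one of them. The rest of the reduction computes exact mincuts in contractions of the input, sometimes with a few edges added, and these graphs are again factored. The orderings serve twice: they drive a divide-and-conquer algorithm for single-source mincuts, and they identify a pivot for a balanced Gomory-Hu recursion.

\subsection{Exact Mincuts via Approximate Flows (see Section~\ref{sec:exact})}

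If we can route a $1/\mathrm{polylog}(N)$ fraction of the maximum flow in a factored digraph, then polylogarithmically many augmentations suffice. The danger is that the description of the residual graph grows in each round. But flow conservation depends only on the row and column sums of the flow matrix of each biclique. A greedy procedure realizes these sums by a matrix whose rows are piecewise constant, with linearly many pieces in total. This resets the size of the residual graph to $\tilde O(N)$.

\subsection{Approximate Flows via Coupled Arcs (see Sections~\ref{sec:coupled} and~\ref{sec:approx})}

A directed $k\times k$ biclique with unit capacities carries $k^2$ units in total, but only one unit between any given pair. A network with $\tilde O(k)$ arcs that carries $k^2$ units has a single path carrying $\tilde\Omega(k)$ units, by flow decomposition. So ordinary gadgets cannot work.

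Suppose instead that row $u$ sends $x_u$, column $v$ receives $y_v$, and the total is $T$. If
\[
x_u^2\le\theta T\quad\text{and}\quad y_v^2\le T/\theta\qquad\text{for all }u,v,
\]
then the product flow $x_uy_v/T$ respects the unit capacities. These constraints are convex, and $O(\log n)$ values of $\theta$ capture every flow in the biclique up to a logarithmic factor. We send the total $T$ along a path with $2k$ arcs, so that each constraint has its own copy of $T$. Every constraint then couples just two arcs, and a change of flow on one arc affects the gradient of a penalty function on at most two arcs. This is what a dynamic min-ratio cycle data structure needs.

\section{Preliminaries}

\paragraph{Cuts and Connectivity.} We write $\delta(S)$ for the weight of the edges leaving $S$. For disjoint sets $X,Y$, an $(X,Y)$-cut is a set that contains $X$ and avoids $Y$. Its minimum value is $\lambda(X,Y)$, and $M(X,Y)$ is the unique inclusion-minimal $(X,Y)$-mincut. We identify vertices with singletons and put $\lambda(U)=\min_{s\ne t\in U}\lambda(s,t)$, which is $\infty$ if $|U|=1$. We use the following standard properties of undirected graphs.

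\begin{fact}\label{fact:cuts}
\begin{enumerate}
\item[(a)] Let $S$ be an $(X,Y)$-mincut and $S'$ an $(X',Y')$-mincut. If $S\cap S'$ is an $(X,Y)$-cut and $S\cup S'$ is an $(X',Y')$-cut, then both are mincuts for these pairs.
\item[(b)] For fixed $r$, the sets $M(t,r)$ are laminar, and $u\in M(t,r)$ implies $M(u,r)\subseteq M(t,r)$.
\item[(c)] For disjoint sets $X_0,\dots,X_h$, the sets $M(X_i,\bigcup_{j\ne i}X_j)$ are disjoint.
\item[(d)] $\lambda(s,t)\ge\min\{\lambda(s,u),\lambda(u,t)\}$.
\end{enumerate}
\end{fact}

\paragraph{Blocks.} A \emph{block} is a pair $(\alpha,\beta)$ of corresponding columns of $P$ and $Q$. We assume that both are nonzero. Its \emph{support} is the set of vertices on which $\alpha+\beta$ is nonzero. A block connects its support, so connected components can be found in linear time. We treat them separately and assume that the input is connected, whence $N\ge n$. An undirected graph has the same cut values as the digraph with both $(\alpha,\beta)$ and $(\beta,\alpha)$ for each block. Hence Theorem~\ref{thm:mincut} applies to it.

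\paragraph{Contractions.} To contract a vertex set, we add up its rows in $P$ and in $Q$. We then delete blocks supported on one vertex, and replace all blocks supported on the same two vertices by one edge.

\begin{lemma}\label{lem:contract}
Let $Z_1,\dots,Z_h$ be disjoint nonempty vertex sets of a factored graph $G$ of size $N$. Let $G_i$ arise from $G$ by contracting $V\setminus Z_i$ into at most two vertices. Then the $G_i$ have total size $O(N)$. If each $V\setminus Z_i$ becomes one vertex, they can be built in total time $\tilde O(N)$.
\end{lemma}
\begin{proof}
A block with $k\ge1$ support vertices in $Z_i$ has size at most $2(k+2)$ in $G_i$. The other blocks together leave at most one edge. With one contracted vertex they leave nothing, and the entries of that vertex follow from the column sums.
\end{proof}

\paragraph{Small Subproblems.} A subproblem of size $N'$ may contain numbers that are polynomial in the original size $N$ but not in $N'$. For any fixed $\eta>0$, this can only happen if $N'<N^\eta$. We expand such subproblems and solve them with classical strongly polynomial algorithms, at cost $N'\cdot N^{O(\eta)}$. Letting $\eta$ tend to zero slowly enough, we may charge $N'\cdot N^{o(1)}$ for every call of an almost-linear time subroutine.

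\section{Mincuts in Factored Graphs}\label{sec:mincut}

In this section we prove Theorem~\ref{thm:mincut}.

\subsection{Circulations with Coupled Arcs}\label{sec:coupled}

A \emph{circulation} is a real vector on the arcs that satisfies flow conservation at every vertex.

\begin{definition}
A \emph{coupled network} is a digraph with a special arc $e_0$ and a set $D$ of arcs. Each $e\in D$ has a \emph{partner} arc $\pi(e)$ and a number $\theta_e>0$. The arcs $e_0$, $e$ and $\pi(e)$, over all $e\in D$, are distinct. A circulation $f\ge0$ is \emph{feasible} if $f_e^2\le\theta_ef_{\pi(e)}$ for all $e\in D$. We write $\OPT$ for the maximum of $f_{e_0}$ over feasible $f$.
\end{definition}

The feasible circulations form a convex set that contains $0$.

\begin{lemma}\label{lem:coupled}
Let a coupled network have $m$ arcs, and let $K=m^{O(1)}$. Suppose that $1/K\le\theta_e\le K$ for all $e\in D$, that all feasible circulations have entries at most $K$, and that we are given a feasible circulation $f^0$ with entries at least $1/K$. Then we can compute a feasible circulation $f$ with $f_{e_0}\ge\OPT/192$ in deterministic time $m^{1+o(1)}$.
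\end{lemma}

We follow the potential reduction approach of~\cite{CKL22}. For lengths $\ell>0$ and gradients $g$, put $\|\Delta\|_\ell=\sum_e\ell_e|\Delta_e|$. The \emph{ratio} of a nonzero circulation $\Delta$ is $g^\top\Delta/\|\Delta\|_\ell$. We use the fully dynamic min-ratio cycle data structure of Chen, Kyng, Liu, Meierhans and Probst Gutenberg, together with the dynamic trees by which they maintain the flow.

\begin{theorem}[\cite{CKL24}]\label{thm:solver}
There are $\kappa=m^{-o(1)}\le1$ and a deterministic data structure as follows. It is initialized with an $m$-arc digraph, lengths $\ell$, gradients $g$, a circulation $f$ and parameters $\gamma,\epsilon>0$, where all numbers have polylogarithmically many bits. It supports reading $f_e$, updating $\ell_e$ and $g_e$, and an operation \textsc{ApplyCycle} with two possible outcomes:
\begin{itemize}
\item it certifies that no circulation has ratio at most $-\gamma/\kappa$; or
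\item it adds to $f$ a multiple $\Delta$ of a cycle of ratio at most $-\gamma$, scaled so that $g^\top\Delta=-\gamma\epsilon$. It then reports a set of arcs that includes every $e$ for which $\ell_ef_e$ has changed by more than $\epsilon$ since $e$ was last initialized, updated or reported.
\end{itemize}
Each operation takes amortized time $m^{o(1)}$, after $m^{1+o(1)}$ time for initialization. The first $j$ calls of \textsc{ApplyCycle} report $j\cdot m^{o(1)}$ arcs in total.
\end{theorem}

\paragraph{The Potential.} Fix an integer $p=\Theta(\log m)$ with $2^p\ge\max\{80K,43p^2m\}$. Put $\mu_{e_0}=20m$ and $\mu_e=1$ for all other arcs. For a circulation $f>0$, define
\[
b_e=\mu_ef_e^{-1/p},\qquad \chi_e=\frac{f_e^2}{\theta_ef_{\pi(e)}},\qquad z_e=\chi_e^{\,p},\qquad
\Phi(f)=p\sum_eb_e+\frac1p\sum_{e\in D}z_e .
\]
Then $\Phi(f^0)\le43pm$. Call $f$ \emph{good} if $f>0$ and $\Phi(f)\le43pm$. A good $f$ has $z_e\le43p^2m$, so $\chi_e\le2$ and $f/2$ is feasible. Consequently
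\begin{equation}\label{eq:range}
(43m)^{-p}\le f_e\le2K\qquad\text{and}\qquad b_e\ge\mu_e/2 .
\end{equation}
Let $g(f)=\nabla\Phi(f)$. For each $e\in D$ and $a\in\{e,\pi(e)\}$ put $\ell_a(f)=(b_a+z_e)/f_a$. For all other arcs put $\ell_a(f)=b_a/f_a$.

\begin{claim}\label{clm:direction}
If $f$ is good and $f_{e_0}\le\OPT/96$, then some circulation has ratio at most $-1/4$ with respect to $g(f)$ and $\ell(f)$.
\end{claim}
\begin{proof}
Let $f^{\rm opt}$ be optimal and put $f^*=(f^{\rm opt}+f^0)/32$. Since $16f^*$ is feasible, $(f^*_e)^2\le\theta_ef^*_{\pi(e)}/16$. Put $\Delta=f^*-f$ and $\rho_e=f^*_e/f_e$. Then $\rho_{e_0}\ge3$, and $\chi_e\rho_e^2\le\rho_{\pi(e)}/16$ for $e\in D$. We have
\begin{align*}
g^\top\Delta&=\sum_eb_e(1-\rho_e)+\sum_{e\in D}z_e(2\rho_e-\rho_{\pi(e)}-1),\\
\|\Delta\|_\ell&\le\sum_eb_e(1+\rho_e)+\sum_{e\in D}z_e(\rho_e+\rho_{\pi(e)}+2).
\end{align*}
Therefore
\[
4g^\top\Delta+\|\Delta\|_\ell\le\sum_eb_e(5-3\rho_e)+\sum_{e\in D}z_e(9\rho_e-3\rho_{\pi(e)}-2).
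\]
Consider a term of the last sum. If $\chi_e\ge1/2$, then $\rho_{\pi(e)}\ge8\rho_e^2$. The term is then at most $z_e(9\rho_e-24\rho_e^2-2)<0$. If $\chi_e<1/2$, then $z_e\le2^{-p}\le b_e/9$, and the term is at most $b_e\rho_e$. Hence
\[
4g^\top\Delta+\|\Delta\|_\ell\le\sum_eb_e(5-2\rho_e).
\]
The arc $e_0$ contributes at most $-b_{e_0}\le-10m$. Another arc $e$ contributes a positive amount only if $\rho_e<5/2$. In that case $f_e\ge1/(80K)$, so $b_e\le2$ and the contribution is at most $10$. The sum is thus at most $0$.
\end{proof}

\paragraph{Algorithm.} Set $\gamma=\kappa/8$ and $\epsilon=\kappa/(1000p)$. Start with $f=\bar f=f^0$. The data structure always holds $\bar g=g(\bar f)$ and $\bar\ell=\ell(\bar f)$. Call \textsc{ApplyCycle} repeatedly. For every reported arc, copy the current flow into $\bar f$ on that arc and on the arc coupled with it, if there is one. This changes $\bar g$ and $\bar\ell$ only on these two arcs, which we update. When \textsc{ApplyCycle} returns a certificate, output $f/2$.

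\begin{proof}[Proof of Lemma~\ref{lem:coupled}]
We show by induction that $f$ stays good. Each $\bar f_e$ is an entry of an earlier good circulation, so $\bar\ell_e\ge1/(2\bar f_e)$ by~\eqref{eq:range}. Before a step, $\bar\ell_e|f_e-\bar f_e|\le\epsilon$, and the step has $\|\Delta\|_{\bar\ell}\le\epsilon$. So every point $f'$ between $f$ and $f+\Delta$ satisfies $|f'_e-\bar f_e|\le4\epsilon\bar f_e$.

The quantities $b_a/f_a$ and $z_e/f_a$ are monomials whose exponents have absolute values summing to at most $4p$. Their values at $f'$ and $\bar f$ therefore agree up to a factor $1\pm25p\epsilon$. The gradient combines these monomials with coefficients of absolute value at most $2$. It follows that
\begin{equation}\label{eq:stable}
|g_e(f')-\bar g_e|\le\frac\kappa{20}\bar\ell_e\qquad\text{and}\qquad|\ell_e(f')-\bar\ell_e|\le\frac\kappa{40}\bar\ell_e .
\end{equation}
Integrating along the step gives
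\[
\Phi(f+\Delta)-\Phi(f)\le-\gamma\epsilon+\kappa\epsilon/20\le-\gamma\epsilon/2 .
\]
So $f$ stays good. Since $\Phi>0$, there are $O(pm/(\gamma\epsilon))=m^{1+o(1)}$ steps. They report $m^{1+o(1)}$ arcs, and each report causes $O(1)$ operations. This proves the time bound.

By~\eqref{eq:stable}, a circulation of ratio at most $-1/4$ for $g(f),\ell(f)$ has ratio at most $-1/8=-\gamma/\kappa$ for $\bar g,\bar\ell$. At termination there is no such circulation. Claim~\ref{clm:direction} then gives $f_{e_0}>\OPT/96$, and $f/2$ is feasible.

Finally, by~\eqref{eq:range} all flows and lengths lie between $2^{-O(\log^2m)}$ and $2^{O(\log^2m)}$. We may therefore round gradients, lengths and the amount sent around each cycle to multiples of $2^{-\Theta(\log^3m)}$. The slack in the estimates above absorbs the error, and $f$ remains an exact circulation.
\end{proof}

\subsection{Approximate Flows in Biclique Networks}\label{sec:approx}

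A \emph{biclique} $(A,B,c)$ has an arc of capacity $c$ from each $u\in A$ to each $v\in B$. Loops are allowed and are harmless. Its size is $|A|+|B|$. A flow in the biclique is a matrix $F\in[0,c]^{A\times B}$, and the \emph{margins} of $F$ are its row sums $x\in\mathbb R^A$ and column sums $y\in\mathbb R^B$. A \emph{biclique network} is a union of bicliques in which parallel arcs are kept distinct. Flow conservation and the flow value depend only on the margins.

\begin{lemma}\label{lem:approx}
Let a biclique network have total size $N$, capacities that are powers of two between $N^{-O(1)}$ and $N^{O(1)}$, and maximum $(s,t)$-flow value $\nu$. We can compute the margins of an $(s,t)$-flow of value $\Omega(\nu/\log^2N)$ in deterministic time $N^{1+o(1)}$.
\end{lemma}

\paragraph{The Gadget.} Let $J=\lceil\log_2N\rceil$. Replace each biclique $(A,B,c)$ by $2J+1$ \emph{channels}, indexed by $j=-J,\dots,J$. Channel $j$ consists of
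\begin{itemize}
\item a directed path with $|A|+|B|$ arcs on new vertices,
\item an arc from each $u\in A$ to the start of the path, with $\theta=c2^j$, and
\item an arc from the end of the path to each $v\in B$, with $\theta=c2^{-j}$.
\end{itemize}
The arcs of the last two kinds belong to $D$, and each has a different arc of the path as its partner. The margins of a flow through the gadget are the total amounts entering from each $u\in A$ and leaving to each $v\in B$.

\begin{claim}\label{clm:gadget}
Let $\mathcal Z$ be the set of margins of flows in the biclique, and let $\mathcal Q$ be the set of margins of feasible flows through its gadget. Then
\[
\frac1{2(J+1)}\,\mathcal Z\ \subseteq\ \mathcal Q\ \subseteq\ (2J+1)\,\mathcal Z .
\]
\end{claim}
\begin{proof}
Suppose that channel $j$ carries $T>0$ units, of which $x_u$ enter from $u$ and $y_v$ leave to $v$. Feasibility gives $x_uy_v\le\sqrt{c2^jT\cdot c2^{-j}T}=cT$. So $F_{uv}=x_uy_v/T$ is a flow in the biclique with margins $(x,y)$. Summing over the channels gives the second inclusion.

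Since $\mathcal Q$ is convex, it suffices to prove the first inclusion for a vertex of the polytope $\mathcal Z$. This vertex uniquely maximizes some linear function
\[
\sum_u\phi_ux_u+\sum_v\psi_vy_v=\sum_{u,v}(\phi_u+\psi_v)F_{uv}.
\]
It is therefore the margin vector of the matrix $F$ that equals $c$ where $\phi_u+\psi_v>0$ and $0$ elsewhere. Sort the columns by decreasing $\psi_v$. Then each row of $F$ is supported on a prefix. Split each prefix into dyadic intervals of distinct lengths, and let $F_i$ be the part of $F$ on the intervals of length $2^i$. Then $F=F_0+\dots+F_J$, and the support of each $F_i$ is a union of rectangles that share no row and no column.

Route $F_i/2$ as follows. Send a rectangle with $a$ rows and $b$ columns through the channel $j$ with $2^j\le b/a<2^{j+1}$. That channel then carries $T\ge cab/2$ units. Each row of the rectangle sends $cb/2$ and each column receives $ca/2$. We have
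\[
(cb/2)^2\le c2^j\cdot cab/2\qquad\text{and}\qquad(ca/2)^2\le c2^{-j}\cdot cab/2 ,
\]
so the routing is feasible. Averaging over $i$ shows that the margins of $F/(2(J+1))$ lie in $\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Replace every biclique by its gadget and add the arc $e_0=(t,s)$. The resulting coupled network has $m=O(N\log N)$ arcs, and $\OPT\ge\nu/(2(J+1))$ by Claim~\ref{clm:gadget}. If $t$ is not reachable from $s$, return the zero flow. Otherwise keep only the strongly connected component of $s$. This preserves $\OPT$, and every remaining arc of $D$ keeps its partner.

We check the assumptions of Lemma~\ref{lem:coupled}. A feasible flow of $T$ units in channel $j$ satisfies $T\le|A|\sqrt{c2^jT}$. Thus all feasible circulations are polynomially bounded. To get $f^0$, fix an out-tree and an in-tree rooted at $s$. For every arc, route one unit from $s$ to its tail, across it, and back to $s$. Subtree sums give the total in linear time, and its entries lie in $[1,3m]$. Scaling by the largest power of two below $\min_e\theta_e/(9m^2)$ makes it feasible.

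Apply Lemma~\ref{lem:coupled} and divide the result by the least power of two that is at least $2J+1$. By Claim~\ref{clm:gadget}, this gives the margins of a flow of value $\Omega(\nu/J^2)$.
\end{proof}

\subsection{From Approximate Flows to Exact Mincuts}\label{sec:exact}

The next lemma is a fractional form of the greedy construction of matrices with prescribed margins, due to Gale and Ryser~\cite{Gal57,Rys57}. What we need from it is the shape of the output.

\begin{lemma}\label{lem:realize}
Given the margins $(x,y)$ of some flow in a biclique $(A,B,c)$, we can compute in time $\tilde O(|A|+|B|)$ an ordering of $B$ and a flow with these margins whose rows split into at most $3|A|+|B|$ intervals in total, with the flow constant on each interval.
\end{lemma}
\begin{proof}
Fix a row $u$. Among the flows with margins $(x,y)$, take one that minimizes $\sum_v(y_v-F_{uv})^2$. Suppose that $F_{uv}<c$, $F_{uv'}>0$ and $y_v-F_{uv}>y_{v'}-F_{uv'}$. Then another row $u'$ has $F_{u'v}>F_{u'v'}$. Slightly increasing $F_{uv},F_{u'v'}$ and decreasing $F_{uv'},F_{u'v}$ by the same amount preserves the margins and lowers the sum, a contradiction. Hence there is a level $\zeta$ such that
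\begin{equation}\label{eq:water}
F_{uv}=\min\{c,\max\{0,y_v-\zeta\}\}\qquad\text{for all }v.
\end{equation}
The condition $\sum_vF_{uv}=x_u$ determines this row uniquely. We output it, subtract it from $y$, and continue with the remaining rows.

Sort $B$ once by decreasing $y_v$, and call a maximal interval of equal values of $y$ a \emph{run}. Subtracting~\eqref{eq:water} keeps $y$ sorted and splits no run. The row consists of an interval of value $c$, an interval of value $0$, and one interval for each run with $\zeta<y_v<\zeta+c$. These runs all drop to $\zeta$ and merge. The bound on the number of intervals follows.

Store the runs in a balanced search tree with subtree sums and lazy additions. The sum of~\eqref{eq:water} over $v$ can then be evaluated for a given $\zeta$ in logarithmic time. It is monotone and piecewise linear in $\zeta$, with breakpoints $y_v$ and $y_v-c$, so binary search finds $\zeta$. The total of $y$ over any run is always an integer combination of $c$ and the given margins. Thus bit lengths grow only by an additive $O(\log|B|)$.
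\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mincut}]
Write the entries of each block in binary. This expresses the input as a biclique network of size $\tilde O(N)$ with integer capacities. Let $\Pi=N^{O(1)}$ be its number of arcs, and put $\xi=1/(16\Pi^2)$. We maintain the margins of an $(s,t)$-flow, initially zero, as dyadic numbers with polylogarithmically many bits. Let $\nu$ be the maximum flow value minus the current value.

In each round, apply Lemma~\ref{lem:realize} to every biclique. The resulting flow has residual arcs $(u,v)$ of capacity $c-F_{uv}$ and $(v,u)$ of capacity $F_{uv}$, and the residual maximum flow value is $\nu$. Discard residual arcs of capacity below $\xi$, and round the other capacities down to powers of two. Split each row interval into $O(\log N)$ dyadic intervals. Within each original biclique, group the pieces by dyadic interval, direction and rounded capacity. Each group is a biclique, and each column lies in $O(\log^2N)$ groups. So the rounded residual graph is a biclique network of size $\tilde O(N)$. Apply Lemma~\ref{lem:approx} to it. Update the margins by adding those of the forward groups and subtracting those of the backward groups. The result is the margin vector of the augmented flow.

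Discarding arcs loses at most $2\Pi\xi$ units of flow, and rounding loses a factor of at most two. As long as $\nu\ge4\Pi\xi$, a round therefore gains $\Omega(\nu/\log^2N)$. After $O(\log^3N)$ rounds we have $\nu<4\Pi\xi=1/(4\Pi)$.

Apply Lemma~\ref{lem:realize} once more. Let $S$ be the set reachable from $s$ by residual arcs of capacity at least $1/(4\Pi)$. The same grouping finds $S$ in time $\tilde O(N)$. Every $(s,t)$-mincut has residual capacity $\nu$, so no such arc leaves it, and it contains $S$. In particular $t\notin S$. The residual capacity of $S$ is at most $2\Pi/(4\Pi)=1/2$. Its capacity is thus an integer within $1/2$ of the optimum, so $S$ is the minimal mincut.
\end{proof}

\section{Single-Source Mincuts via Guide Orderings}\label{sec:ssmc}

From now on, graphs are undirected. This section proves the following theorem.

\begin{theorem}[Single-Source Mincuts]\label{thm:ssmc}
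Given a factored graph of size $N$, a vertex $r$ and a set $X\subseteq V\setminus\{r\}$, we can compute $\lambda(t,r)$ and $|M(t,r)\cap X|$ for all $t\ne r$ in deterministic time $N^{1+o(1)}$.
\end{theorem}

\subsection{Guide Orderings}

A \emph{crossing} of a set $S$ in a list is a pair of consecutive elements of which exactly one lies in $S$.

\begin{lemma}\label{lem:guide}
Given a factored graph $G$ of size $N$ and a set $U$ of at least two terminals, we can compute in deterministic time $N^{1+o(1)}$ a family of $N^{o(1)}$ orderings of $U$ such that every $S\subseteq V$ with $\delta(S)\le2\lambda(U)$ has at most $100$ crossings in one of them.
\end{lemma}

We use three deterministic algorithms for explicit $m$-edge graphs, in the form stated in~\cite[Theorem~4.1 and Section~4.3]{AKL25}. The second is due to Li~\cite{Li21}, and the third to Gabow~\cite{Gab95}.

\begin{theorem}\label{thm:tools}
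\begin{enumerate}
\item[(a)] Given $G$ and $U$, one can compute in time $m^{1+o(1)}$ a graph $G'$ on $U$ with edge connectivity at least $\lambda_G(U)/4.1$ and with $\delta_{G'}(S\cap U)\le\delta_G(S)$ for all $S$.
\item[(b)] Given $G'$ with edge connectivity $\lambda'$ and constants $c>1$, $\epsilon\in(0,1)$, one can compute in time $m^{1+o(1)}$ an unweighted multigraph $H$ on the same vertices and a number $W=\lambda'/m^{o(1)}$ as follows. Every cut has $W\delta_H(S)\ge(1-\epsilon)\lambda'$, and every cut with $\delta_{G'}(S)\le c\lambda'$ has $W\delta_H(S)\le(1+\epsilon)\delta_{G'}(S)$.
\item[(c)] In an unweighted multigraph with edge connectivity $\lambda_H$, one can compute in time $\tilde O(m\lambda_H)$ a fractional packing of at most $\lambda_H$ spanning trees with total value $\lambda_H/2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:guide}]
Replace each block $(\alpha,\beta)$ by a new vertex, joined to every $u$ in its support with weight $\alpha_u\beta(V)+\beta_u\alpha(V)$. Call the resulting explicit graph $G^*$. For $S\subseteq V$, put $a=\alpha(S)/\alpha(V)$ and $b=\beta(S)/\beta(V)$. In units of $\alpha(V)\beta(V)$, the block contributes $a+b-2ab$ to $\delta_G(S)$. Its star, with the center on the cheaper side, contributes $\min\{a+b,2-a-b\}$. By complementing $S$ we may assume $a+b\le1$, and then $2ab\le(a+b)/2$. So the star contributes between once and twice as much as the block.

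Hence $\lambda_{G^*}(U)\ge\lambda_G(U)$, and each $S$ in the lemma extends to a cut of $G^*$ of value at most $4\lambda_{G^*}(U)$. Apply the three parts of Theorem~\ref{thm:tools} in turn, starting from $G^*$, with $c=17$ and $\epsilon=1/5$. Then $\delta_{G'}(S\cap U)\le16.4\lambda'$, so $\delta_H(S\cap U)\le24.6\lambda_H$. Also $\lambda_H=N^{o(1)}$. By averaging, some tree of the packing has at most $50$ edges leaving $S\cap U$. A depth-first search traverses each edge twice, so $S$ has at most $100$ crossings in the preorder of this tree. We output the preorders of all the trees.
\end{proof}

\subsection{Single-Source Mincuts}

Assume for now that for every $t\ne r$, the $(t,r)$-mincut $M_t$ of $G$ is unique.

\paragraph{Algorithm.} Let $h=2^{\lceil\sqrt{\log_2N}\rceil}$. The procedure $\Solve(H,U,k)$ takes a contraction $H$ of $G$, a list $U$ of uncontracted vertices other than $r$, and an integer $k\ge0$. We write $r$ also for the vertex of $H$ that contains $r$. All mincuts below are taken in $H$ and computed by Theorem~\ref{thm:mincut}. The procedure proposes values for terminals, and each terminal keeps the smallest proposal as its \emph{estimate}.
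\begin{enumerate}
\item If $k=0$, propose $\lambda_H(U,r)$ for every $t\in U$ and return. If $|U|\le h$, propose $\lambda_H(t,r)$ for every $t\in U$ and return.
\item Split $U$ as evenly as possible into consecutive sublists $U_1,\dots,U_h$. For every $i$, call $\Solve(H,U_i,k-1)$.
\item For every $i$, let $Z_i=M(U_i,\{r\}\cup(U\setminus U_i))$. Call $\Solve(H',U_i,k)$, where $H'$ is $H$ with the complement of $Z_i$ contracted.
\item Let $Y_i=M(U_{\le i},\{r\}\cup U_{>i})$. For $1<i<h$, call $\Solve(H',U_i,k)$, where $H'$ is $H$ with $Y_{i-1}$ and the complement of $Y_i$ contracted into two vertices. Repeat this step with the order of the sublists reversed.
\item For one index $i$ that minimizes $\lambda_H(U\setminus U_i,r)$, call $\Solve(H,U_i,k)$.
\end{enumerate}
By Fact~\ref{fact:cuts}, the sets $Z_i$ are disjoint and $Y_1\subseteq Y_2\subseteq\cdots$.

\paragraph{Correctness Analysis.} Every proposal for $t$ is the value of a $(t,r)$-cut of $G$. So estimates are never too small.

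\begin{claim}\label{clm:solve}
Let $t\in U$. If $M_t$ is a union of vertices of $H$ and has at most $k$ crossings in $U$, then $\Solve(H,U,k)$ proposes $\lambda_G(t,r)$ for $t$.
\end{claim}
\begin{proof}
We use induction on $|U|$. Note that $M_t$ is the unique $(t,r)$-mincut of $H$. If $k=0$ then $U\subseteq M_t$, so Step~1 is correct in both of its cases. Otherwise let $t\in U_i$. If $M_t$ has fewer than $k$ crossings in $U_i$, Step~2 succeeds. So assume that all $k\ge1$ crossings lie within $U_i$. Then each of $U_{<i}$ and $U_{>i}$ is contained in $M_t$ or disjoint from it.

\emph{Case 1: $M_t$ avoids $U\setminus U_i$.} By Fact~\ref{fact:cuts}(a), $M_t\cap Z_i$ is a $(t,r)$-mincut. Hence $M_t\subseteq Z_i$, and Step~3 succeeds.

\emph{Case 2: $M_t$ contains $U\setminus U_i$.} Then $\lambda_H(U\setminus U_i,r)\le\delta(M_t)$. For $j\ne i$, a $(U\setminus U_j,r)$-cut contains all of $U_i$. It is thus a $(t,r)$-cut other than $M_t$, and its value exceeds $\delta(M_t)$. So Step~5 selects $i$ and succeeds.

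\emph{Case 3: neither holds.} Then $1<i<h$, and by symmetry $M_t$ contains $U_{<i}$ and avoids $U_{>i}$. By Fact~\ref{fact:cuts}(a), both $M_t\cap Y_i$ and $M_t\cup Y_{i-1}$ are $(t,r)$-mincuts. Hence $Y_{i-1}\subseteq M_t\subseteq Y_i$, and Step~4 succeeds.
\end{proof}

\paragraph{Runtime Analysis.} The recursion has depth $d=O(\sqrt{\log N})$. The calls in Step~2 have total size $h$ times that of $H$, and at most $k$ such calls lie on any recursion path. By Lemma~\ref{lem:contract}, the other calls have total size at most $C$ times that of $H$, for a constant $C$. Each level of the recursion therefore has total size $O((dh)^kC^dN)$. Each call itself performs $O(h)$ contractions and mincut computations. For $k=100$, the total time is $N^{1+o(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:ssmc}]
First we compute the values $\lambda(t,r)$ when the mincuts are unique, going through the scales as in~\cite{AKL25}. Start with $U=V$. For each ordering from Lemma~\ref{lem:guide}, delete $r$ from it, which adds no crossing, and run $\Solve$ on it with $k=100$. By Claim~\ref{clm:solve}, the estimate is exact for every $t\in U\setminus\{r\}$ with $\lambda(t,r)\le2\lambda(U)$. The smallest estimate is therefore $\lambda(U)$, and all estimates of at most twice this value are exact. Remove the corresponding terminals from $U$ and repeat. Each round more than doubles $\lambda(U)$, so there are $O(\log N)$ rounds.

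For a general graph, multiply all weights by $n$ and add a unit edge from each vertex of $X$ to $r$. A cut $S$ that avoids $r$ now has value $n\delta(S)+|S\cap X|$. Since $M(t,r)$ lies in every $(t,r)$-mincut, the new connectivity of $t$ and $r$ is
\[
n\lambda(t,r)+|M(t,r)\cap X|,
\]
which determines both quantities in the theorem. It thus suffices to compute connectivities. For this, apply the same transformation once more with $X=V\setminus\{r\}$, which makes all $(t,r)$-mincuts unique.
\end{proof}

\section{Gomory-Hu Tree via Single-Source Mincuts}\label{sec:gh}

We deduce Theorem~\ref{thm:main} from the following decomposition lemma.

\begin{lemma}\label{lem:step}
Given a factored graph of size $N$ and a set $U$ of at least $500$ terminals, we can compute in deterministic time $N^{1+o(1)}$ a pivot $r\in U$ and a family of disjoint sets such that
\begin{enumerate}
\item each set is a $(t,r)$-mincut for some $t\in U$ and contains at most $0.999|U|$ terminals, and
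\item the set $U'$ of uncovered terminals has $|U'|\le0.999|U|$ or $\lambda(U')>2\lambda(U)$.
\end{enumerate}
\end{lemma}

\subsection{Finding a Pivot}

\paragraph{Algorithm.} Let $q=\lfloor|U|/250\rfloor$, so that $q/2\ge|U|/1000$. Cut each ordering from Lemma~\ref{lem:guide} into \emph{segments} of $q$ consecutive terminals, discarding a shorter remainder. There are $N^{o(1)}$ segments. For $t\in U$, let $\sigma_t$ be the minimum of $\lambda(t,R)$ over the segments $R$ that avoid $t$. We obtain these values by contracting each segment in turn and applying Theorem~\ref{thm:ssmc}. Choose $r\in U$ to maximize $\sigma_r$. Write $M_t=M(t,r)$, and use Theorem~\ref{thm:ssmc} again to compute
\[
L=\{t\in U\setminus\{r\}:\ |M_t\cap U|\le|U|-q/2\}.
\]

\begin{claim}\label{clm:pivot}
Either $|L|\ge q/2$ or $\lambda(U\setminus L)>2\lambda(U)$.
\end{claim}
\begin{proof}
Consider a Gomory-Hu Steiner tree for $U$, that is, a tree on $U$ with every vertex of $V$ assigned to one of its nodes, which gives mincuts for all pairs of terminals. Root it at a centroid $c$. For $t\in U\setminus\{c\}$, let $\tau_t=\lambda(t,c)$, and let $C_t$ be the $(t,c)$-mincut below a lightest edge on the path from $t$ to $c$. Put $\tau_c=\infty$. The sets $C_t$ are laminar, and each contains at most $|U|/2$ terminals. We first note that for $t\neq c$,
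\begin{equation}\label{eq:low}
\tau_t\le\tau_r\ \text{ and }\ r\notin C_t\quad\Longrightarrow\quad t\in L .
\end{equation}
Indeed, $\lambda(t,r)\ge\tau_t$ by Fact~\ref{fact:cuts}(d), so $C_t$ is a $(t,r)$-mincut and contains $M_t$. If $\tau_t<\tau_r$, then $r\notin C_t$ holds automatically.

Suppose that $\tau_r>2\lambda(U)$. By~\eqref{eq:low}, every $t\in U\setminus L$ has $\tau_t>2\lambda(U)$, and the second alternative holds.

Now suppose that $\tau_r\le2\lambda(U)$. In some ordering, the terminals outside $C_r$ form at most $51$ intervals. One of them has at least $|U|/102\ge2q$ elements and so contains a segment. Hence $\sigma_r\le\tau_r$. If $R$ is the segment that attains $\sigma_c$, then each of its $q$ terminals $t$ satisfies
\[
\tau_t\le\lambda(c,R)=\sigma_c\le\sigma_r\le\tau_r .
\]
Let $C$ be the largest of the sets $C_t$ that contain $r$ and have $\tau_t\le\tau_r$. It exists because $C_r$ is such a set, and it is an $(r,c)$-mincut. By laminarity and~\eqref{eq:low}, every terminal $t\notin C$ with $\tau_t\le\tau_r$ lies in $L$.

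If $|C\cap U|\le q/2$, we get $|L|\ge|R\setminus C|\ge q/2$. Otherwise consider a terminal $t\notin C$ with $\tau_t>\tau_r$. Then $\lambda(t,r)=\tau_r$, so $M_t\subseteq V\setminus C$ and again $t\in L$. Thus $L\supseteq U\setminus C$ and $|L|\ge|U|/2$.
\end{proof}

\subsection{Extracting Disjoint Mincuts}

It remains to cover $L$ by disjoint sets $M_t$ with $t\in L$.

\begin{claim}\label{clm:cover}
Given a nonempty $L'\subseteq L$, we can compute in time $N^{1+o(1)}$ disjoint sets $M_t$, with $t\in L'$, that cover $\Omega(|L'|/\log n)$ vertices of $L'$.
\end{claim}
\begin{proof}
Compute all counts $|M_t\cap L'|$ by Theorem~\ref{thm:ssmc}. Choose a power of two $a$ such that
\[
R=\{t\in L':\ a\le|M_t\cap L'|<2a\}
\]
has $\Omega(|L'|/\log n)$ elements. Number the vertices in binary and start with $R'=R$. For each bit position and each of the two bit values in turn, let $X$ be the set of vertices of $R'$ with that value in that position. Delete from $R'$ every $t\notin X$ with $M_t\cap X\ne\emptyset$, using Theorem~\ref{thm:ssmc} for the test.

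By Fact~\ref{fact:cuts}(b), each $M_t$ with $t\in R$ meets $R'$ throughout this process. At the end, $M_t\cap R'=\{t\}$ for all $t\in R'$, since a second element would differ from $t$ in some bit. The sets $M_t$ with $t\in R'$ are therefore disjoint. The maximal sets among $\{M_t:t\in R\}$ are disjoint and cover $R$, so there are at least $|R|/(2a)$ of them. Each contains a set $M_t$ with $t\in R'$. Hence the latter sets cover at least $|R|/2$ vertices of $L'$.

We compute these sets as isolating cuts~\cite{LP20,AKT21}. For each bit position, split $R'\cup\{r\}$ by that bit. If both parts are nonempty, compute the minimal mincut on each side. By Fact~\ref{fact:cuts}(a), the one that contains $t\in R'$ also contains $M_t$. Intersecting these cuts over all bit positions gives disjoint sets $Z_t\supseteq M_t$ that avoid $r$. Then $M_t=M(t,V\setminus Z_t)$. By Lemma~\ref{lem:contract}, these last mincut instances have total size $O(N)$.
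\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Apply Claim~\ref{clm:cover} repeatedly to the uncovered part of $L$. After $O(\log^2n)$ rounds, all of $L$ is covered. The sets found are laminar and have total size $\tilde O(n)$. Output the maximal ones. The first property follows from the definition of $L$, and the second from Claim~\ref{clm:pivot}.
\end{proof}

\subsection{The Gomory-Hu Tree Algorithm}

Recall the framework of Gomory and Hu~\cite{GH61}. It maintains a tree whose nodes partition $V$, starting with a single node. The \emph{auxiliary graph} of a node $U$ is obtained by deleting $U$ from the tree and contracting, in $G$, the vertices of each remaining component. It has the same connectivities among the vertices of $U$ as $G$ does. The node may be split along any mincut of the auxiliary graph between two vertices of $U$. When all nodes are singletons, the tree is a Gomory-Hu tree.

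\begin{claim}\label{clm:size}
At any time, the auxiliary graphs of all nodes have total size $O(N)$ as factored graphs.
\end{claim}
\begin{proof}
Root the tree. Fix a block of $G$ with $k$ support vertices, and let $T'$ be the smallest subtree containing their nodes. At a node outside $T'$, the block is supported on one vertex and is deleted.

Call a node of $T'$ \emph{plain} if it contains no support vertex, has exactly one child in $T'$, and is not the top of $T'$. At a plain node, the block is merged into the edge between the contracted parent side and one contracted child side. The entire tree has at most $n$ such edges. The other nodes of $T'$ have total degree $O(k)$ in $T'$, so the block has total size $O(k)$ at these nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We process all nonsingleton nodes in each round. A node with fewer than $500$ vertices is split by one mincut. For a larger node $U$, we apply Lemma~\ref{lem:step} to its auxiliary graph and split along all the sets it returns. This is a valid sequence of splits, because the sets are disjoint and each remains a mincut when the others are contracted. The new auxiliary graphs are built in near-linear time, using Lemma~\ref{lem:contract} for the sets split off.

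Each child of a large node has at most $0.999|U|$ vertices or has more than twice the connectivity of $U$. Since the weights are polynomially bounded, there are $O(\log N)$ rounds. By Claim~\ref{clm:size}, each round takes time $N^{1+o(1)}$.
\end{proof}

\appendix

\section{Factorizations of Structured Graphs}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
For each class in the first item, we can orient the edges so that $(u,v)$ is an arc exactly when $O(1)$ comparisons between a coordinate of $u$ and a coordinate of $v$ all hold. For intervals and boxes, use the overlap inequalities together with a comparison of vertex indices. For permutation and circle graphs, use the inequalities that define an inversion or a crossing. The out-neighbors of $u$ are then the points in an orthogonal range of fixed dimension. A range tree splits each range into polylogarithmically many disjoint canonical sets, and the canonical sets have total size $\tilde O(n)$. Each canonical set, with the vertices whose ranges use it, is one block. So $N=\tilde O(n)$.

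For the second item, Katz and Sharir~\cite{KS97} deterministically partition the containment pairs between $n$ points and $n$ congruent disks into bicliques, with total size and running time $\tilde O(n^{4/3})$. Apply this to the centers and to the disks of twice the radius. Every edge is represented twice, which doubles all cut values.

For the complement of a $z$-edge graph, the sets $\{v>u:uv\text{ is not an edge}\}$ consist of $O(n+z)$ intervals in total. Splitting them into dyadic intervals gives $N=O((n+z)\log n)$. For common neighbors, take both $P$ and $Q$ to be the adjacency matrix, which again doubles all weights. In every case, apply Theorem~\ref{thm:main}.
\end{proof}

\section{Three Factors}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $A$ be the adjacency matrix of an $m$-edge graph without isolated vertices, and let $B=A^3$. Then $B_{uu}$ is twice the number of triangles through $u$. The row sums $d=B\mathbf 1$ can be computed in time $O(m)$. Put $K=1+\sum_ud_u$.

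Build a graph with two copies $u,u'$ of every vertex and one further vertex $r$. Give the pair $u,v'$ weight $B_{uv}$, and add $2K$ to it if $u=v$. Join each unprimed vertex $u$ to $r$ with weight $K$. The weight matrix is the symmetrization of $X_1X_2X_3+Y$, where all four matrices are nonnegative and have $O(m)$ nonzero entries. Such a sum is again a product of three sparse matrices:
\[
X_1X_2X_3+Y=\begin{pmatrix}X_1&Y\end{pmatrix}\begin{pmatrix}X_2&0\\0&I\end{pmatrix}\begin{pmatrix}X_3\\I\end{pmatrix}.
\]
The cut $\{u,u'\}$ has value $K+2(d_u-B_{uu})<2K$. Every other $(u,r)$-cut separates some $v$ from $v'$ or contains two unprimed vertices, so it has value at least $2K$. Hence $\lambda(u,r)=K+2(d_u-B_{uu})$, and one traversal of a Gomory-Hu tree from $r$ gives all the numbers $B_{uu}$.
\end{proof}

\end{document}
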